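\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\St}{S^{\mathrm t}}
\newcommand{\Ss}{S^{\mathrm s}}
\newcommand{\bH}{\mathbf H}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{Temporal Entanglement Entropy and Renormalization Group Flow without Holography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Temporal entanglement entropy, the entropy of an interval $T_0$ of Euclidean time, was proposed on holographic grounds as a probe of renormalization group (RG) flow and of the dynamical exponent $z$. We derive these properties from microscopic Hamiltonians in one spatial dimension, with error bounds that hold along entire flows. For a Fermi sea with arbitrary dispersion, the temporal R\'enyi entropy is set by a sharp momentum cutoff at energy $1/T_0$, and each Fermi point contributes with weight $1/z$. The same law holds for the von Neumann entropy of half of the thermal circle. For Heisenberg ferromagnets with short- or long-range exchange, we find the exact temporal entanglement spectrum and show that the von Neumann entropy approaches that of a spatial block of explicit length $\ell(T_0)\sim T_0^{1/z}$. For every chain with finite-range interactions we bound the temporal R\'enyi entropy by the spatial one. The exponent measured by the two entropies therefore obeys $z\geq1$, and $z\geq 2$ if the chain is frustration-free. Both bounds are attained. Finally, we show that the temporal central charge can increase towards the infrared.
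\end{abstract}

\section{Introduction}

Timelike entanglement entropy \cite{Doi} assigns an entropy to an interval of time. Grieninger, Ikeda and Kharzeev \cite{GIK} studied its Euclidean version, the temporal entanglement entropy, and proposed that tracing over a Euclidean interval $T_0$ amounts to coarse-graining. From holographic minimal surfaces they found that a UV cutoff implies a shortest resolvable interval and that $T_0$ can be traded for temperature. In a three-dimensional Lifshitz geometry their result reads
\begin{equation}\label{eq:holo}
\St\simeq\frac{c}{3z}\log T_0 ,
\end{equation}
whereas the spatial entropy $\Ss\simeq\frac c3\log\ell$ does not depend on $z$. They also suggested identifying the temporal entropy with momentum space entanglement \cite{BMV}.

Later work on the nonrelativistic case has been holographic as well. It includes timelike entropies in Lifshitz and hyperscaling violating backgrounds \cite{Lif}, and timelike $c$-functions that are monotonic under conditions on the bulk geometry \cite{Gia}. Outside holography, entanglement in time has been formulated through spacetime density matrices and twist fields \cite{MAP,twist}. The Euclidean temporal entropy of lattice models has been studied at and near relativistic fixed points \cite{Tirrito,YH}. A different quantity, built from the modes reached by real-time evolution, was analyzed for free fermions in \cite{Sun}.

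At a fixed point, the factor $1/z$ in \eqref{eq:holo} follows if one assumes dynamical scaling for twist fields. To our knowledge it has not been derived from a Hamiltonian with $z\neq1$. Scaling also does not determine the entropy between fixed points, or when sectors with different exponents coexist.

In this work we obtain four results without assuming holography or scaling.
\begin{enumerate}
\item For a Fermi sea with Fermi points $k_j$, the temporal R\'enyi entropy of integer order $n\geq2$ is
\[
\St_n(T_0)=\frac1{12}\Big(1+\frac1n\Big)\sum_j\log\frac1{\delta_j}+O(1),
\]
where $\delta_j$ is the distance from $k_j$ at which the excitation energy reaches $1/T_0$. Eq.~\eqref{eq:main} bounds the error for every continuously differentiable dispersion.
\item For a family of interacting ferromagnets that realizes every $z\in(1,2]$, we find the full temporal entanglement spectrum. The von Neumann entropy, including its constant term, is given in eq.~\eqref{eq:ferroS}.
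\item At inverse temperature $\beta=2T_0$, the law for Fermi seas with finite-range hopping holds for the von Neumann entropy itself, eq.~\eqref{eq:thermal}.
\item For any chain with finite-range interactions, the temporal R\'enyi entropy is bounded by the spatial one, eqs.~\eqref{eq:cone} and \eqref{eq:diff}. This gives the optimal bounds $z\geq1$ and, without frustration, $z\geq2$.
\end{enumerate}

\section{Twist operators}

In this section we fix definitions and collect some elementary consequences.

\subsection{Temporal entropy on a lattice}

Consider a finite open chain, cut at one bond into a left and a right part. Decompose the evolution over the interval and over its complement on the thermal circle as
\begin{equation}
e^{-T_0H}=\sum_aL_a\otimes R_a,\qquad e^{-(\beta-T_0)H}=\sum_bL'_b\otimes R'_b .
\end{equation}
In a time-sliced path integral, $a$ and $b$ label the histories of the cut bond during the two periods. The left and right path integrals are $\tr(L_aL'_b)$ and $\tr(R_aR'_b)$. Summing over $b$ gives the reduced transition matrix
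\begin{equation}\label{eq:rho}
\rho_{aa'}=\frac{1}{\tr e^{-\beta H}}\sum_b\tr(L_aL'_b)\,\tr(R_{a'}R'_b).
\end{equation}
This is the usual transverse construction \cite{Tirrito,YH}. At zero temperature we choose a ground state $\Omega$, shift its energy to zero, and replace $e^{-(\beta-T_0)H}/\tr e^{-\beta H}$ by $|\Omega\rangle\langle\Omega|$.

Take $n$ copies of the chain with total Hamiltonian $\bH$, and let $\Sigma$ permute their left parts cyclically. Conjugation by $\Sigma$ moves each $L_a$ to the neighboring copy. Writing $\langle\cdot\rangle$ for the expectation value in $\Omega^{\otimes n}$, we obtain
\begin{equation}\label{eq:F}
F_n(T_0)\equiv\tr\rho^n=\langle\Sigma^\dagger e^{-T_0\bH}\Sigma\rangle,\qquad \St_n=\frac{\log F_n}{1-n}.
\end{equation}
These traces fix the nonzero spectrum of $\rho$, which is therefore independent of the decompositions. In an infinite chain we define the spectrum through the limits of the $F_n$. When it is nonnegative, the entropies $\St_\alpha$ exist for real $\alpha\geq1$, and $\St_1$ is the von Neumann entropy. We reserve $n$ for integers $n\geq2$.

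The operator $V=\Sigma^\dagger\bH\Sigma-\bH$ involves only couplings across the cut, and $F_n=\langle e^{-T_0(\bH+V)}\rangle$. This form also applies on a ring, where $V$ joins the $n$ rings into one. For finite-range interactions, $e^{-T_0(\bH+V)}e^{T_0\bH}$ is approximated in norm by local operators, uniformly in the system size \cite{Araki}. The infinite-size limit of $F_n$ then depends only on the limiting local state.

\subsection{Spectral representation}

Cardy observed that a twist acts as a local quench whose energy distribution encodes R\'enyi entropies \cite{Cardy}. If $\mu$ is the probability distribution of $\bH$ in the state $\Sigma\,\Omega^{\otimes n}$ of an open chain, then
\begin{equation}\label{eq:laplace}
F_n(T_0)=\int_{[0,\infty)}e^{-ET_0}\,\dd\mu(E).
\end{equation}
Hence $\St_n$ is real, nonnegative, nondecreasing and concave in $T_0$. Splitting the integral at $1/T_0$, or at $E_*=[(n-1)\St_n+\log2]/T_0$, gives
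\begin{equation}
e^{-1}\mu\big([0,1/T_0]\big)\leq F_n(T_0)\leq2\,\mu\big([0,E_*]\big).
\end{equation}
Thus the interval acts as an energy filter. If the coupling across the cut has norm at most $J$, the mean energy is $\langle V\rangle\leq2nJ$, and Jensen's inequality yields
\begin{equation}\label{eq:short}
(n-1)\,\St_n(T_0)\leq2nJT_0 .
\end{equation}
Intervals much shorter than $1/J$ carry almost no entropy. This is the lattice counterpart of the shortest resolvable interval of \cite{GIK}.

\section{Temporal Entanglement Entropy along RG flows}

\subsection{Fermi seas}\label{sec:fermi}

Consider spinless fermions on a ring of $N$ sites with $H=\sum_k\varepsilon(k)c_k^\dagger c_k$, where $\varepsilon$ is continuously differentiable. Let $\varepsilon\leq0$ on a finite union of arcs $\Gamma$ and $\varepsilon\geq0$ elsewhere, and let $\Omega$ be the state with $\Gamma$ filled. The endpoints $k_1,\dots,k_{2c}$ of the arcs are the Fermi points. We write $d(k)$ for the distance to the nearest one, and $r_0$ for half of the smallest distance between two of them.

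With the usual fermionic sign, the cyclic permutation has eigenvalues $e^{2\pi i\nu}$, where $n\nu=-\frac{n-1}2,\dots,\frac{n-1}2$ \cite{CFH}. Note that $|\nu|<1/2$. Diagonalizing it gives
\begin{equation}
F_n=\prod_\nu\mathcal F_\nu,\qquad \mathcal F_\nu=\langle\Omega|e^{-T_0(H_\nu-E_0)}|\Omega\rangle ,
\end{equation}
where $E_0$ is the ground state energy and $H_\nu$ has all momenta shifted by $2\pi\nu/N$. Since $\mathcal F_0=1$, we take $\nu\neq0$.

We label the levels of $H_\nu$ by their unshifted momenta. An eigenstate is specified by a set $X$ of particles outside $\Gamma$ and a set $Y$ of holes inside $\Gamma$. Since $\Omega$ is a Slater determinant, its overlap with this state is $\pm\det A_{XY}$ times its overlap with the state $X=Y=\emptyset$. Here $|X|=|Y|$, and $A_{ph}$ is the relative amplitude for a single pair. Therefore
\begin{equation}\label{eq:Z}
\mathcal F_\nu=e^{-T_0\Delta E}\,\frac{Z[w]}{Z[1]},\qquad Z[w]=\sum_{X,Y}|\det A_{XY}|^2\prod_{k\in X\cup Y}w(k).
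\end{equation}
The weights are $w(k)=e^{\mp T_0\varepsilon(k+2\pi\nu/N)}=e^{-T_0|\varepsilon(k)|}+O(1/N)$ for particles and holes, respectively. The shift $\Delta E=\sum_{k\in\Gamma}[\varepsilon(k+2\pi\nu/N)-\varepsilon(k)]$ tends to $\nu\int_\Gamma\varepsilon'=0$ as $N\to\infty$.

The matrix $A$ depends on $\Gamma$ but not on $\varepsilon$. The dynamics enters only through $w$, which is a soft momentum cutoff. To compare it with a sharp one, choose any widths $\delta_j\in(0,r_0]$, let $\chi$ be the indicator function of the shell $\bigcup_j\{|k-k_j|<\delta_j\}$, and define
\begin{equation}
\mathcal R=\int_{-\pi}^{\pi}\big|e^{-T_0|\varepsilon(k)|}-\chi(k)\big|\,\frac{\dd k}{d(k)} .
\end{equation}
In appendix \ref{app:det} we compute $A$ exactly and prove that, for all sufficiently large $N$,
\begin{equation}\label{eq:two}
\Big|\log\frac{Z[w]}{Z[\chi]}\Big|\leq C(1+\mathcal R),\qquad
\Big|\log\frac{Z[\chi]}{Z[1]}-\nu^2\sum_j\log\delta_j\Big|\leq C .
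\end{equation}
Using $\sum_\nu\nu^2=(n^2-1)/(12n)$, we find
\begin{equation}\label{eq:main}
\boxed{\ \Big|\St_n(T_0)-\frac1{12}\Big(1+\frac1n\Big)\sum_{j=1}^{2c}\log\frac1{\delta_j}\Big|\leq C\,(1+\mathcal R).\ }
\end{equation}
The constant $C$ depends only on $n$ and $\Gamma$. The dispersion, $T_0$ and the $\delta_j$ affect only $\mathcal R$ and how large $N$ has to be.

Suppose that $|\varepsilon(k)|$ is comparable to $|k-k_j|^{z_j}$ near $k_j$, with real $z_j\geq1$. The choice $\delta_j=T_0^{-1/z_j}$ keeps $\mathcal R$ bounded as $T_0\to\infty$, and so
\begin{equation}\label{eq:lifshitz}
\St_n(T_0)=\frac{c_{\mathrm t}}6\Big(1+\frac1n\Big)\log T_0+O(1),\qquad c_{\mathrm t}=\sum_j\frac1{2z_j}.
\end{equation}
We call $c_{\mathrm t}$ the temporal central charge. For $z_j=1$ this is the classical X-ray edge exponent \cite{ND}. For a common exponent $z$ we get $c_{\mathrm t}=c/z$, the R\'enyi version of \eqref{eq:holo}. In general $z$ is replaced by the harmonic mean of the $z_j$. The spatial entropy depends only on $\Gamma$ and has $c$ in place of $c_{\mathrm t}$ \cite{JK}. Its insensitivity to odd $z$ was noted in \cite{HKV}.

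The derivation also clarifies the link to momentum space. A Fermi sea is a product state over momenta, so its momentum space entanglement vanishes and cannot equal \eqref{eq:lifshitz}. The relation that does hold is the first estimate in \eqref{eq:two}. When $\mathcal R$ is bounded, $F_n$ equals, up to a bounded factor, the probability that the twist creates no excitation outside the momentum shell.

\subsection{Ferromagnets}\label{sec:ferro}

We now turn to interacting models. Consider $2N$ spins $\frac12$ on an open chain, cut in the middle, with
\begin{equation}
H=\sum_{x<y}J_{y-x}\,(1-P_{xy}),\qquad J_r\geq0,\qquad 0<\sum_{r\geq1}rJ_r<\infty ,
\end{equation}
where $P_{xy}$ exchanges two spins. We do not assume integrability. The magnon dispersion is $\varepsilon(k)=2\sum_rJ_r(1-\cos kr)$.

We take $\Omega$ to be the permutation symmetric ground state with zero magnetization. As $N\to\infty$, its reduced state on $\ell$ sites tends to
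\begin{equation}\label{eq:definetti}
\int_0^{2\pi}\frac{\dd\varphi}{2\pi}\,\big(|\varphi\rangle\langle\varphi|\big)^{\otimes\ell},\qquad|\varphi\rangle=\frac{|{\uparrow}\rangle+e^{i\varphi}|{\downarrow}\rangle}{\sqrt2},
\end{equation}
whose nonzero eigenvalues are $2^{-\ell}\binom{\ell}{m}$ \cite{PS}.

We use the random stirring representation $e^{-T_0H}=\E\,U_\pi$ \cite{Toth}. Each pair of sites is exchanged at rate $J_{y-x}$ for a time $T_0$, and $U_\pi$ implements the resulting permutation $\pi$. Let $M$ be the number of spins that $\pi$ carries from left to right. Since $\sum rJ_r<\infty$, only finitely many exchanges cross the cut, and $M$ has a limit as $N\to\infty$.

Any such $\pi$ can be written as $\sigma\pi_M\sigma'$, where $\pi_M$ swaps $M$ left sites with $M$ right sites and $\sigma,\sigma'$ preserve both halves. After conjugation by $\Sigma$, the latter are still permutations within each copy. They act trivially on $\Omega^{\otimes n}$ and drop out of \eqref{eq:F}. What remains swaps $M_i$ right spins of copy $i$ with $M_i$ left spins of the next copy, with independent $M_1,\dots,M_n$.

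Using \eqref{eq:definetti} and $|\langle\varphi|\varphi'\rangle|^2=\cos^2\frac{\varphi-\varphi'}2$, bounded convergence gives for $N\to\infty$
\begin{equation}
F_n=\int\prod_{i=1}^n\frac{\dd\varphi_i}{2\pi}\;\prod_{i=1}^n\E\Big[\cos^{2M}\frac{\varphi_i-\varphi_{i+1}}2\Big],\qquad\varphi_{n+1}=\varphi_1 .
\end{equation}
This is the trace of the $n$th power of a convolution on the circle. The temporal entanglement spectrum therefore consists of the Fourier coefficients
\begin{equation}\label{eq:spectrum}
\lambda_m=\E\Big[4^{-M}\binom{2M}{M+m}\Big]\geq0,\qquad m\in\mathbb Z .
\end{equation}
It is the spectrum of a spatial block, averaged over a random length $2M$.

The variable $M$ is the current of the symmetric exclusion process started with the left half full, studied for nearest neighbors in \cite{DG}. We need only two moments. The displacement $D$ of one spin is symmetric and obeys $\E\,e^{ikD}=e^{-T_0\varepsilon(k)}$. Summing over starting sites gives $\E M=\sum_{j\geq1}\Pr(D\geq j)=\frac12\E|D|$. With $|D|=\int_{-\pi}^\pi\frac{\dd k}{2\pi}\frac{1-\cos kD}{1-\cos k}$, the mean length is
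\begin{equation}\label{eq:ell}
\ell(T_0)\equiv2\,\E M=\int_{-\pi}^{\pi}\frac{\dd k}{2\pi}\,\frac{1-e^{-T_0\varepsilon(k)}}{1-\cos k}.
\end{equation}
For a deterministic initial configuration, the occupation numbers of distinct sites are negatively correlated \cite[Prop.~VIII.1.7]{Liggett}. Hence $\operatorname{Var}M\leq\bar M$, where $\bar M=\E M$.

Chebyshev's inequality now gives $\Pr(|M-\bar M|>a\bar M)\leq1/(a^2\bar M)$ for every $a>0$. Together with Stirling's formula, this implies
\begin{equation}
\lambda_m=(\pi\bar M)^{-1/2}\big[e^{-m^2/\bar M}+o(1)\big]
\end{equation}
uniformly in $m$ as $\bar M\to\infty$. The tails are controlled by $\sum m^2\lambda_m=\bar M/2$. For $\alpha>1$ it follows that $\sum\lambda_m^\alpha=\alpha^{-1/2}(\pi\bar M)^{(1-\alpha)/2}(1+o(1))$.

For $\alpha=1$ we use two bounds. An integer variable with variance $\bar M/2$ has entropy at most $\frac12\log[2\pi e(\bar M/2+1/12)]$. By concavity, the entropy of \eqref{eq:spectrum} is at least the average entropy of the binomial distributions, which is at least $\frac12\log(\pi e\bar M)-o(1)$ by the same Chebyshev bound. For all $\alpha\geq1$ we thus obtain
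\begin{equation}\label{eq:ferroS}
\boxed{\ \St_\alpha(T_0)=\frac12\log\frac{\pi\,\ell(T_0)}2+\frac{\log\alpha}{2(\alpha-1)}+o(1),\ }
\end{equation}
where the second term is $1/2$ at $\alpha=1$. The error vanishes as $\ell(T_0)\to\infty$, uniformly in the couplings.

The same calculation with a fixed length gives the spatial entropy. Hence
\begin{equation}
\St_\alpha(T_0)=\Ss_\alpha\big(\lfloor\ell(T_0)\rfloor\big)+o(1).
\end{equation}
In these models a Euclidean interval is equivalent to a spatial block, including the constant term.

If $\varepsilon(k)\simeq K|k|^z$ at small $k$, then $\ell(T_0)\simeq\frac2\pi\Gamma(1-1/z)(KT_0)^{1/z}$, with $\Gamma$ the gamma function. So $\St_1\simeq\frac1{2z}\log T_0$, while $\Ss_1\simeq\frac12\log\ell$. Couplings $J_r\sim r^{-1-z}$ realize every $z\in(1,2)$. Nearest neighbor exchange gives $z=2$ and $\St_1=\frac14\log(\pi J_1T_0)+\frac12+o(1)$.

\subsection{Flows between fixed points}

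Since the errors above are uniform, we can follow a complete flow. Take the fermion chain with first and third neighbor hopping,
\begin{equation}
\varepsilon(k)=-\cos k\,(\gamma+\cos^2k),\qquad0\leq\gamma\leq1 .
\end{equation}
The coupling $\gamma$ is relevant at the $z=3$ point $\gamma=0$ and drives it to $z=1$.

For $T_0\geq1$, define $\delta=\delta_1=\delta_2$ by $T_0(\gamma\delta+\delta^3)=1$. Then $T_0|\varepsilon|\leq d/\delta$ inside the shell and $T_0|\varepsilon|\geq(2/\pi)^3d/\delta$ outside it. So $\mathcal R$ is bounded by an absolute constant, and
\begin{equation}\label{eq:flow}
\St_n(T_0)=\frac16\Big(1+\frac1n\Big)\log\max\big(T_0^{1/3},\gamma T_0\big)+O(1)
\end{equation}
uniformly in $\gamma$ and $T_0$. The ground state does not depend on $\gamma$. This flow is therefore invisible to every equal-time measure of entanglement, while the temporal entropy locates the crossover at $T_0\sim\gamma^{-3/2}$.

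Along the flow, $c_{\mathrm t}$ rises from $1/3$ to $1$. The ferromagnets show the same effect for the von Neumann entropy. Adding a weak tail $\gamma r^{-1-z}$ to the nearest neighbor chain makes $\ell(T_0)$ comparable to $\max(T_0^{1/2},(\gamma T_0)^{1/z})$, so the coefficient of $\log T_0$ rises from $1/4$ to $1/(2z)$.

Consequently, no function that equals the temporal central charge at fixed points can decrease along all flows. This does not contradict the conditional holographic theorems of \cite{Gia}, but it excludes an unconditional Euclidean version of them. For spatial entanglement, the failure of monotonicity without Lorentz invariance was shown in \cite{Swingle}.

\section{Finite temperature}

Let the interval cover half of the thermal circle, $T_0=\beta/2$. The Hermitian operator $e^{-\beta H/2}$ has a Schmidt decomposition $\sum_as_aL_a\otimes R_a$ with orthonormal Hermitian factors. Using it for both periods in \eqref{eq:rho} gives
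\begin{equation}
\rho_{aa'}=\delta_{aa'}\,s_a^2/\tr e^{-\beta H}.
\end{equation}
For any Hamiltonian, $\rho$ is thus a true density matrix. Its spectrum is the left--right entanglement spectrum of the thermofield double, so $\St_1(\beta/2)$ is the reflected entropy \cite{DF} of the two halves of the chain.

Consider an infinite fermion chain with finite-range hopping. Assume that $\varepsilon$ vanishes only at the Fermi points, to odd orders $z_j$. The thermofield double is the Gaussian state with correlation projector
\begin{equation}
\mathcal P(k)=\begin{pmatrix}f&\sqrt{f(1-f)}\\ \sqrt{f(1-f)}&1-f\end{pmatrix},\qquad f(k)=\frac1{1+e^{\beta\varepsilon(k)}}.
\end{equation}
Let $\Pi$ project onto a half line. An eigenvalue $q$ of $\Pi\mathcal P\Pi$ corresponds to a singular value $s=\sqrt{q(1-q)}$ of $(1-\Pi)\mathcal P\Pi$. It contributes the R\'enyi entropy $\eta_\alpha(s)$ of the distribution $(q,1-q)$. Each singular value occurs twice in the commutator, so
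\begin{equation}\label{eq:comm}
\St_\alpha(\beta/2)=\tfrac12\tr\eta_\alpha\big(\big|[\Pi,\mathcal P]\big|\big).
\end{equation}
We evaluate this trace in appendix \ref{app:thermal}. For every $\alpha\geq1$ and $\beta\to\infty$ the result is
\begin{equation}\label{eq:thermal}
\boxed{\ \St_\alpha(\beta/2)=\frac{c_{\mathrm t}}6\Big(1+\frac1\alpha\Big)\log\beta+O(1).\ }
\end{equation}
For a common exponent and $\alpha=1$, this is the holographic coefficient $c/(3z)$, obtained without continuation in the replica number. Comparison with \eqref{eq:lifshitz} shows that an interval $T_0$ in the ground state and half of a thermal circle of length $2T_0$ have the same R\'enyi entropies up to $O(1)$.

\section{The general interacting case}

Finally, we drop solvability. Consider any finite open spin chain with bond terms $h_x$ acting on sites $x,x+1$, where $\|h_x\|\leq J$. Finite-range interactions reduce to this case by grouping sites, and fermion chains with even $h_x$ are treated in the same way. We assume neither a gap nor translation invariance.

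Let $\Sigma_x$ be the twist on all sites up to $x$. For $y=x+\ell$, the block between the two cuts has
\begin{equation}
G\equiv\langle\Sigma_x^\dagger\Sigma_y\rangle=e^{-(n-1)\Ss_n(\ell)}.
\end{equation}
We denote by $\bar S(T_0)$ the average of $\St_n(T_0)$ over the two cuts, and set
\begin{equation}
v=2e^2nJ,\qquad t_0=\ell/v .
\end{equation}

We first localize the twist. Let $\mathbf h_a$ be the sum of $h_a$ over the copies. Write $O(t)$ for real-time evolution with $\bH$, and $O'(t)$ for evolution with $\bH'=\sum_{a<y}\mathbf h_a$. Define $C_a(t)$ as the supremum of $\|[O'(\pm t),\mathbf h_y]\|$ over operators of unit norm supported on sites up to $a$. The Lieb--Robinson recursion \cite{LR} states that
\[
C_a(t)\leq2nJ\int_0^tC_{a+1}(s)\,\dd s\qquad(a<y),
\]
and trivially $C_y\leq2nJ$. Iterating $\ell$ times and using Duhamel's formula, we get for $|t|\leq t_0$
\begin{equation}\label{eq:LR}
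\big\|\Sigma_x^\dagger(t)-(\Sigma_x^\dagger)'(t)\big\|\leq\int_0^{|t|}C_x(s)\,\dd s\leq\frac{(2nJ|t|)^{\ell+1}}{(\ell+1)!}\leq e^{-\ell}\,\frac{|t|}{t_0}.
\end{equation}
Although the two twists overlap, $\Sigma_y$ commutes with $\Sigma_x$ and with $\bH'$. It therefore commutes with $(\Sigma_x^\dagger)'(t)$.

Next we adapt the analytic method of Fredenhagen's cluster theorem \cite{Fred}, with the temporal entropy taking the place of a mass gap. Define
\begin{equation}
g_-(t)=\langle\Sigma_x^\dagger e^{-it\bH}\Sigma_y\rangle\quad(\operatorname{Im}t\leq0),\qquad
g_+(t)=\langle\Sigma_ye^{it\bH}\Sigma_x^\dagger\rangle\quad(\operatorname{Im}t\geq0).
\end{equation}
Both functions are analytic and equal $G$ at $t=0$. Reversing the order of the copies exchanges $\Sigma$ and $\Sigma^\dagger$ without changing $F_n$. The Cauchy--Schwarz inequality thus gives
\begin{equation}\label{eq:CS}
|g_\pm(t)|\leq e^{-(n-1)\bar S(|\operatorname{Im}t|)}.
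\end{equation}
On the real axis, $g_--g_+=\langle[\Sigma_x^\dagger(t),\Sigma_y]\rangle$. By \eqref{eq:LR}, its modulus is at most $2e^{-\ell}|t|/t_0$ for $|t|\leq t_0$.

Let $\psi$ be analytic in the disc $|t|<t_0$, with $\operatorname{Re}\psi=(n-1)\bar S(|\operatorname{Im}t|)$ on the boundary. These boundary values are Lipschitz, so $\psi$ is continuous on the closed disc. By \eqref{eq:short} and the maximum principle, $\operatorname{Re}\psi\leq2nJt_0=\ell/e^2$.

We apply Cauchy's formula to $e^\psi g_\pm$ on the two half discs, add the results, and let the evaluation point tend to zero along the imaginary axis. The circle contributes at most $1$ by \eqref{eq:CS}, and the diameter contributes only through $g_+-g_-$. Hence
\begin{equation}
e^{\operatorname{Re}\psi(0)}\,G\leq1+\frac1{2\pi}\int_{-t_0}^{t_0}e^{\ell/e^2}\,\frac{2e^{-\ell}}{t_0}\,\dd t\leq1+e^{-\ell/2}.
\end{equation}
Since $\operatorname{Re}\psi(0)$ is the mean of the boundary values, we find
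\begin{equation}\label{eq:cone}
\boxed{\ \Ss_n(\ell)\geq\frac2\pi\int_0^{\pi/2}\bar S\Big(\frac\ell v\sin\theta\Big)\dd\theta-e^{-\ell/2}.\ }
\end{equation}

A stronger bound holds if the chain is frustration-free, that is, if $h_x\geq0$ and $h_x\Omega=0$ for all $x$. Then $\bH'$ annihilates $\Omega^{\otimes n}$, so $\langle(\Sigma_x^\dagger)'(t)\Sigma_y\rangle=G$ for all real $t$. The function $g_--G$ is bounded by $2$ in the lower half plane, and by $e^{-\ell}$ on $[-t_0,t_0]$ because of \eqref{eq:LR}.

Seen from $t=-iT_0$, this segment has harmonic measure $\frac2\pi\arctan(t_0/T_0)$, which is at least $t_0/(2T_0)$ for $T_0\geq t_0$. Since $\log|g_--G|$ is subharmonic, $|g_-(-iT_0)-G|\leq2e^{-\ell t_0/(2T_0)}$. Combining this with \eqref{eq:CS} yields
\begin{equation}\label{eq:diff}
\boxed{\ e^{-(n-1)\Ss_n(\ell)}\leq e^{-(n-1)\bar S(T_0)}+2\,e^{-\ell^2/(2vT_0)},\qquad T_0\geq\ell/v .\ }
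\end{equation}

Both inequalities are independent of the length of the chain and survive the infinite-size limit. Suppose that in this limit, uniformly in the positions of the cuts,
\[
\St_n=(\kappa_{\mathrm t}+o(1))\log T_0,\qquad\Ss_n=(\kappa_{\mathrm s}+o(1))\log\ell,\qquad\kappa_{\mathrm t}>0 .
\]
According to \eqref{eq:holo}, the exponent measured by entanglement is $z=\kappa_{\mathrm s}/\kappa_{\mathrm t}$. Dividing \eqref{eq:cone} by $\log\ell$ and using Fatou's lemma gives $\kappa_{\mathrm s}\geq\kappa_{\mathrm t}$. In \eqref{eq:diff} we take $T_0=\ell^2/\log^2\ell$. The last term then decays faster than any power of $\ell$, so $\kappa_{\mathrm s}\geq2\kappa_{\mathrm t}$. We conclude that
\begin{equation}\label{eq:z}
z\geq1\ \text{ for every finite-range chain},\qquad z\geq2\ \text{ if it is frustration-free}.
\end{equation}
Neither bound can be improved. The nearest neighbor fermion chain, whose limiting local state is the same for open and periodic boundaries, attains the first by \eqref{eq:lifshitz}. The nearest neighbor ferromagnet attains the second by \eqref{eq:ferroS}.

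In Lifshitz holography, $z\geq1$ follows from the null energy condition. Here it follows from locality and positivity of the energy. For frustration-free systems, $z\geq2$ is known for the exponent defined by the closing of the gap, given power-law correlations of local operators \cite{FF}. Eq.~\eqref{eq:diff} is an entropic counterpart that makes no reference to a gap.

\section{Conclusions}

We have shown that the connection between Euclidean time and coarse-graining proposed in \cite{GIK} holds in microscopic models. For Fermi seas the interval selects a momentum shell, and for ferromagnets it selects a spatial block. In both cases the dispersion relation converts $T_0$ into a length, at fixed points and between them. The factor $1/z$ follows, as does its generalization to several coexisting exponents. In arbitrary finite-range chains, locality limits the conversion to the ballistic scale, or to the diffusive scale without frustration.

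Two natural extrapolations fail. The temporal entropy is not equal to the momentum space entanglement entropy, and the temporal central charge need not decrease along RG flows.

Our results are restricted to one spatial dimension. Eqs.~\eqref{eq:ferroS} and \eqref{eq:thermal} include the von Neumann entropy, whereas eqs.~\eqref{eq:main}, \eqref{eq:cone} and \eqref{eq:diff} are proven only for integer $n\geq2$. Extending them requires control of the possibly complex spectrum of $\rho$. We have also not shown that $\kappa_{\mathrm s}/\kappa_{\mathrm t}$ equals the exponent of the energy spectrum outside the two solved families. These questions remain open.

\appendix
\section{The particle--hole determinant}\label{app:det}

Here we prove \eqref{eq:two}. Constants $C$ and bounds $O(1)$ depend only on $\nu$ and $\Gamma$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\Phi(A)=\log\det(1+A^\dagger A)$. By the Cauchy--Binet formula, $\log Z[w]=\Phi(\sqrt wA\sqrt w)$.

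\paragraph{The matrix $A$.}
Put $y_k=e^{ik}$ and $u_k=e^{2\pi i\nu/N}y_k$. The overlap of the shifted level $a$ with the unshifted level $b$ is $(1-e^{-2\pi i\nu})u_a/[N(u_a-y_b)]$. The amplitude $A_{ph}$ is the ratio of two Cauchy determinants that differ in one row, so
\begin{equation}
A_{ph}=\frac{u_p}{u_h}\,\frac{Q(u_p)}{(u_p-u_h)\,Q'(u_h)},\qquad Q(u)=\prod_{b\in\Gamma}\frac{u-u_b}{u-y_b}.
\end{equation}
The products over all levels are $\prod_{b\neq h}|u_h-u_b|=N$ and $\prod_b|u_h-y_b|=2|\sin\pi\nu|$. Up to row and column phases, which do not affect $Z$, this gives
\begin{equation}\label{eq:A}
A_{ph}=\frac{\sin\pi\nu}N\,\frac{\mathcal G(p)\,\mathcal G(h)}{\sin\frac{p-h}2},\qquad
\mathcal G(k)=\prod_b\left|\frac{\sin\frac{k-b}2}{\sin\big(\frac{k-b}2+\frac{\pi\nu}N\big)}\right| .
\end{equation}
The product runs over $b\in\Gamma$ if $k$ is a particle, and over $b\notin\Gamma$ if $k$ is a hole.

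The logarithm of each factor is $-\frac{\pi\nu}N\cot\frac{k-b}2+O((N|k-b|)^{-2})$, with distances taken on the circle. The error terms have a bounded sum. The cotangent is monotonic on each arc, so its Riemann sum differs by $O(1)$ from the integral between the outermost levels of the arc. Both errors vanish as $N\to\infty$ if $d(k)$ is bounded below.

Let $\sigma_j=+1$ at the left endpoints of $\Gamma$ and $-1$ at the right endpoints, and put $d_N=d+1/N$. Performing the integral, with the upper sign for particles, we find
\begin{equation}\label{eq:Glim}
\mathcal G(k)\to\prod_i\Big|\sin\frac{k-k_i}2\Big|^{\mp\sigma_i\nu},\qquad \mathcal G(k)\leq C\,d_N(k)^{\mp\sigma_j\nu},
\end{equation}
where $k_j$ is the Fermi point nearest to $k$.

If $p$ and $h$ have the same nearest Fermi point, their distance is $d(p)+d(h)\geq2\pi/N$. Otherwise it is at least $r_0$. In these two cases, respectively,
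\begin{equation}\label{eq:Abound}
|A_{ph}|\leq\frac CN\,\frac{[d_N(h)/d_N(p)]^{\sigma_j\nu}}{d_N(p)+d_N(h)},\qquad
|A_{ph}|\leq\frac CN\,[d_N(p)\,d_N(h)]^{-|\nu|}.
\end{equation}
Since $2|\nu|<1$, the squared norm $a(k)$ of the row or column labeled by $k$ obeys
\begin{equation}\label{eq:row}
a(k)\leq\frac C{N\,d_N(k)}.
\end{equation}

\paragraph{Sharpening the cutoff.}
As a function of a single weight, $Z=\det(B+w(k)\,\xi\xi^\dagger)$ with $B\geq1$ and $\|\xi\|^2\leq a(k)\max w$. Therefore $0\leq\partial\log Z/\partial w(k)\leq a(k)\max w$. For weights $0\leq w,w'\leq W$, linear interpolation gives
\begin{equation}\label{eq:lip}
\big|\log Z[w]-\log Z[w']\big|\leq W\sum_k|w(k)-w'(k)|\,a(k).
\end{equation}
We take $w'=\chi$ and $W=2$, and insert \eqref{eq:row}. The $O(1/N)$ correction to $w$ contributes a term that vanishes like $N^{-1}\log N$. The rest is bounded by a constant times a Riemann sum for $\mathcal R$, whose integrand is bounded and piecewise continuous. This proves the first estimate in \eqref{eq:two}.

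\paragraph{Decoupling the shell.}
Partition the levels into groups and write $A=A_0+A_1$, where $A_0$ contains the entries within groups. Then
\begin{equation}\label{eq:dec}
|\Phi(A)-\Phi(A_0)|\leq\|A_1\|_2^2 .
\end{equation}
To see this, write $\Phi(A)=\log\det(1+\hat A)$ with the anti-Hermitian matrix $\hat A=\left(\begin{smallmatrix}0&A\\-A^\dagger&0\end{smallmatrix}\right)$. The first derivative of $\Phi(A_0+tA_1)$ vanishes at $t=0$, because $(1+\hat A_0)^{-1}$ is block diagonal. The second derivative is $-\tr[(1+\hat A_0+t\hat A_1)^{-1}\hat A_1]^2$. The inverse has norm at most one, so this is bounded in modulus by $2\|A_1\|_2^2$.

As groups we take the shell, the windows $I_j=\{\delta_j\leq|k-k_j|<r_0\}$, and the remainder $\{d\geq r_0\}$. By \eqref{eq:row} and \eqref{eq:Abound}, the entries that involve the remainder or two different Fermi points have a bounded sum of squares. The entries between the shell and the window at the same Fermi point contribute at most
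\[
C\int_0^{\delta_j}\dd x\int_{\delta_j}^\infty\dd y\;\frac{(y/x)^{2|\nu|}}{y^2},
\]
which is finite and independent of $\delta_j$. The shell block gives $\log Z[\chi]$. If $A^{(j)}$ denotes the block of $I_j$, we obtain
\begin{equation}\label{eq:split}
\log Z[1]=\log Z[\chi]+\sum_j\Phi(A^{(j)})+O(1).
\end{equation}

\paragraph{The windows.}
As $N\to\infty$, $\Phi(A^{(j)})$ converges to its value for the integral operator with the smooth kernel given by \eqref{eq:A} and \eqref{eq:Glim}. We change variables unitarily to $s=\log\tan(d(p)/2)$ and $s'=\log\tan(d(h)/2)$. These run over an interval of length $L=\log(1/\delta_j)+O(1)$. The kernel becomes $b(s-s')$, where
\begin{equation}
b(s)=\frac{\sin\pi\nu}{2\pi}\,\frac{e^{-\sigma_j\nu s}}{\cosh(s/2)},\qquad|\hat b(\omega)|^2=\frac{\sin^2\pi\nu}{\cosh^2\pi\omega-\sin^2\pi\nu},
\end{equation}
times row and column factors $1+O(e^s)$ and $1+O(e^{s'})$. By \eqref{eq:lip}, dropping these factors changes $\Phi$ by $O(1)$. The kernel $b$ is the one that defines the Whittaker point process of \cite{BO}.

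Let $B_L$ be convolution with $b$, restricted to an interval of length $L$. Since $\int|s|\,|b(s)|^2\dd s<\infty$, eq.~\eqref{eq:dec} gives $|\Phi(B_{2L})-2\Phi(B_L)|\leq C$. Iterating this,
\begin{equation}\label{eq:double}
\Big|\Phi(B_L)-\lim_{m\to\infty}2^{-m}\Phi(B_{2^mL})\Big|\leq C .
\end{equation}

The limit follows from Szeg\H o's theorem \cite{GS}. If $W_L$ is a convolution with bounded integrable symbol $q\geq0$, restricted to length $L$, and $\phi(x)/x$ is continuous, then
\[
\frac1L\tr\phi(W_L)\to\int\frac{\dd\omega}{2\pi}\,\phi(q(\omega)).
\]
For $q=|\hat b|^2$, the difference $W_L-B_L^\dagger B_L$ is positive and has trace at most $\int|s||b|^2\dd s$. The limit in \eqref{eq:double} is therefore $L$ times
\begin{equation}
-\int_{-\infty}^\infty\frac{\dd\omega}{2\pi}\,\log\Big(1-\frac{\sin^2\pi\nu}{\cosh^2\pi\omega}\Big)=\nu^2 .
\end{equation}
To check the last equality, differentiate in $\nu$ and use $\int_{-\infty}^\infty\dd y/(\cosh y+\cos\theta)=2\theta/\sin\theta$. Inserting $\Phi(A^{(j)})=\nu^2\log(1/\delta_j)+O(1)$ into \eqref{eq:split} proves the second estimate in \eqref{eq:two}.

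\section{The thermal trace}\label{app:thermal}

Here we derive \eqref{eq:thermal} from \eqref{eq:comm}. Constants may depend on $\varepsilon$ and $\alpha$, but not on $\beta$.

For $\alpha\geq1$ the function $\eta_\alpha$, extended by $\log2$ for $s>1/2$, is Lipschitz. Singular values satisfy $\sum_i|s_i(A)-s_i(B)|\leq\|A-B\|_1$, where $\|\cdot\|_1$ is the trace norm. We may therefore discard operators of bounded trace norm at a cost $O(1)$.

Peller's theorem \cite{Peller} states that a function $a(k)$ on the circle obeys the first of the inequalities
\begin{equation}\label{eq:peller}
\|[\Pi,a]\|_1\leq C\int_{-\pi}^\pi\|a(\cdot+t)+a(\cdot-t)-2a\|_{L^1}\frac{\dd t}{t^2}\leq C'\sqrt{\|a\|_{L^1}\|a''\|_{L^1}} .
\end{equation}
The second follows by bounding the second difference by $\min(4\|a\|_{L^1},t^2\|a''\|_{L^1})$.

Set $\delta_j=\beta^{-1/z_j}$. We call $a$ a bump if it is a sum over $j$ of functions whose $i$th derivatives are bounded by $C\delta_j^{-i}e^{-|k-k_j|/(C\delta_j)}$ for $i=0,1,2$. By \eqref{eq:peller}, the commutator of $\Pi$ with a bump has bounded trace norm.

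Let $\tilde f$ equal the indicator function of $\Gamma$ outside the shell, and interpolate smoothly on the scale $\delta_j$ inside it. Near $k_j$, $\beta|\varepsilon|$ is comparable to $(|k-k_j|/\delta_j)^{z_j}$. Both $\sqrt{f(1-f)}$ and $f-\tilde f$ are therefore bumps. The two diagonal entries of $\mathcal P$ contribute equally, so
\begin{equation}
\St_\alpha(\beta/2)=\tr\eta_\alpha\big(\big|[\Pi,\tilde f]\big|\big)+O(1).
\end{equation}

Next we remove the shell. If $\zeta$ is a bump equal to one on the shell, then $\zeta\tilde f$ is a bump too, and
\[
\chi[\Pi,\tilde f]=\chi\big([\Pi,\zeta\tilde f]-[\Pi,\zeta]\tilde f\big)
\]
has bounded trace norm. So does its adjoint. What remains is $Y-Y^\dagger$, where $Y$ is the block of $\Pi$ that maps filled to empty momenta outside the shell. Hence $\St_\alpha=2\tr\eta_\alpha(|Y|)+O(1)$.

Up to phases, $Y$ has the kernel $1/(4\pi\sin\frac{p-h}2)$. Apart from the blocks within one window $I_j$, its blocks connect sets at distance at least $r_0$. Each of these is a block of $[\zeta,\Pi]$ for a fixed smooth $\zeta$ that equals one on the first set and zero on the second, and can be dropped.

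In the variables $s,s'$ of appendix \ref{app:det}, the block of $I_j$ is convolution with $1/(4\pi\cosh(s/2))$ on an interval of length $\log(1/\delta_j)+O(1)$. Its symbol is $1/(2\cosh\pi\omega)$.

If we cut the interval at $s_0$ and put $x=e^{s-s_0}$, $y=e^{s'-s_0}$, the off-diagonal block is a restriction of the kernel $1/(2\pi(x+y))$ on $0<x<1<y$. Writing $1/(x+y)=\int_0^\infty e^{-tx}e^{-ty}\dd t$ as an integral of rank one operators bounds its trace norm by $\int_0^\infty e^{-t}(2t)^{-1/2}\dd t$. The doubling argument \eqref{eq:double} therefore applies. Szeg\H o's theorem applies as well, since $\eta_\alpha(s)/s$ is continuous. We obtain
\begin{equation}
\St_\alpha(\beta/2)=2\sum_j\log\frac1{\delta_j}\int_{-\infty}^\infty\frac{\dd\omega}{2\pi}\,\eta_\alpha\Big(\frac1{2\cosh\pi\omega}\Big)+O(1).
\end{equation}
With $E=2\pi|\omega|$, the integrand is $[\log(1+e^{-\alpha E})-\alpha\log(1+e^{-E})]/(1-\alpha)$, or its limit at $\alpha=1$. Using $\int_0^\infty\log(1+e^{-E})\,\dd E=\pi^2/12$, the integral equals $(1+1/\alpha)/24$. This gives \eqref{eq:thermal}.

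\begin{thebibliography}{99}
\bibitem{Doi} K.~Doi, J.~Harper, A.~Mollabashi, T.~Takayanagi and Y.~Taki, \emph{Timelike entanglement entropy}, JHEP 05 (2023) 052 [2302.11695].

\bibitem{GIK} S.~Grieninger, K.~Ikeda and D.E.~Kharzeev, \emph{Temporal entanglement entropy as a probe of renormalization group flow}, JHEP 05 (2024) 030 [2312.08534].

\bibitem{BMV} V.~Balasubramanian, M.B.~McDermott and M.~Van Raamsdonk, \emph{Momentum-space entanglement and renormalization in quantum field theory}, Phys. Rev. D 86 (2012) 045014.

\bibitem{Lif} J.K.~Basak, A.~Chakraborty, C.-S.~Chu, D.~Giataganas and H.~Parihar, \emph{Massless Lifshitz field theory for arbitrary $z$}, 2312.16284; S.S.~Jena and S.~Mahapatra, \emph{A note on the holographic time-like entanglement entropy in Lifshitz theory}, 2410.00384; M.~Afrasiar, J.K.~Basak and D.~Giataganas, \emph{Holographic timelike entanglement entropy in non-relativistic theories}, 2411.18514.

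\bibitem{Gia} D.~Giataganas, \emph{Holographic timelike c-function}, 2505.20459; \emph{Timelike entanglement entropy and renormalization group flow irreversibility}, 2512.16499.

\bibitem{MAP} A.~Milekhin, Z.~Adamska and J.~Preskill, \emph{Observable and computable entanglement in time}, 2502.12240.

\bibitem{twist} O.A.~Castro-Alvaredo, \emph{Temporal entanglement in quantum field theory}, 2603.20765; A.~Bernamonti, F.~Galli, M.P.~Heller, F.~Ori and A.~Serantes, \emph{Temporal entanglement from twist correlators in 2d conformal field theory and holography}, 2607.14012.

\bibitem{Tirrito} E.~Tirrito et al., \emph{Characterizing the quantum field theory vacuum using temporal matrix product states}, 1810.08050.

\bibitem{YH} X.-H.~Yang and R.-Z.~Huang, \emph{Lattice symmetry remnants in spatial and temporal entanglement of quantum critical spin chains}, 2610.31676.

\bibitem{Sun} X.~Sun, B.~Liu, J.~Yi and B.~Lian, \emph{Time direction entanglement entropy of free fermion ground states}, 2611.13085.

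\bibitem{Araki} H.~Araki, \emph{Gibbs states of a one dimensional quantum lattice}, Commun. Math. Phys. 14 (1969) 120.

\bibitem{Cardy} J.~Cardy, \emph{Measuring entanglement using quantum quenches}, Phys. Rev. Lett. 106 (2011) 150404.

\bibitem{CFH} H.~Casini, C.D.~Fosco and M.~Huerta, \emph{Entanglement and alpha entropies for a massive Dirac field in two dimensions}, J. Stat. Mech. (2005) P07007.

\bibitem{ND} P.~Nozi\`eres and C.T.~De Dominicis, \emph{Singularities in the X-ray absorption and emission of metals. III}, Phys. Rev. 178 (1969) 1097.

\bibitem{JK} B.-Q.~Jin and V.E.~Korepin, \emph{Quantum spin chain, Toeplitz determinants and the Fisher--Hartwig conjecture}, J. Stat. Phys. 116 (2004) 79; J.P.~Keating and F.~Mezzadri, \emph{Random matrix theory and entanglement in quantum spin chains}, Commun. Math. Phys. 252 (2004) 543.

\bibitem{HKV} D.~Hartmann, K.~Kavanagh and S.~Vandoren, \emph{Entanglement entropy with Lifshitz fermions}, 2104.10913.

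\bibitem{PS} V.~Popkov and M.~Salerno, \emph{Logarithmic divergence of the block entanglement entropy for the ferromagnetic Heisenberg model}, Phys. Rev. A 71 (2005) 012301.

\bibitem{Toth} B.~T\'oth, \emph{Improved lower bound on the thermodynamic pressure of the spin 1/2 Heisenberg ferromagnet}, Lett. Math. Phys. 28 (1993) 75.

\bibitem{DG} B.~Derrida and A.~Gerschenfeld, \emph{Current fluctuations of the one dimensional symmetric simple exclusion process with step initial condition}, J. Stat. Phys. 136 (2009) 1.

\bibitem{Liggett} T.M.~Liggett, \emph{Interacting Particle Systems}, Springer (1985).

\bibitem{Swingle} B.~Swingle, \emph{Entanglement does not generally decrease under renormalization}, 1307.8117.

\bibitem{DF} S.~Dutta and T.~Faulkner, \emph{A canonical purification for the entanglement wedge cross-section}, 1905.00577. For the $\log\beta$ growth of thermal operator entanglement at $z=1$, see M.~\v Znidari\v c, T.~Prosen and I.~Pi\v zorn, Phys. Rev. A 78 (2008) 022103, and J.~Dubail, J. Phys. A 50 (2017) 234001.

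\bibitem{LR} E.H.~Lieb and D.W.~Robinson, \emph{The finite group velocity of quantum spin systems}, Commun. Math. Phys. 28 (1972) 251; B.~Nachtergaele, Y.~Ogata and R.~Sims, \emph{Propagation of correlations in quantum lattice systems}, J. Stat. Phys. 124 (2006) 1.

\bibitem{Fred} K.~Fredenhagen, \emph{A remark on the cluster theorem}, Commun. Math. Phys. 97 (1985) 461. For gapped lattice systems, see M.B.~Hastings and T.~Koma, Commun. Math. Phys. 265 (2006) 781, and B.~Nachtergaele and R.~Sims, math-ph/0506030.

\bibitem{FF} D.~Gosset and Y.~Huang, \emph{Correlation length versus gap in frustration-free systems}, 1509.06360; R.~Masaoka, T.~Soejima and H.~Watanabe, \emph{Rigorous lower bound on dynamical exponents in gapless frustration-free systems}, 2406.06415.

\bibitem{BO} A.~Borodin and G.~Olshanski, \emph{Distributions on partitions, point processes, and the hypergeometric kernel}, Commun. Math. Phys. 211 (2000) 335.

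\bibitem{GS} U.~Grenander and G.~Szeg\H o, \emph{Toeplitz Forms and Their Applications}, University of California Press (1958), ch.~8.

\bibitem{Peller} V.V.~Peller, \emph{Hankel Operators and Their Applications}, Springer (2003), ch.~6.
\end{thebibliography}
\end{document}
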